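\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[margin=2.75cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\G}{\Gamma}
\newcommand{\cP}{\mathcal{P}}

\title{Well-mixing vertices and extremal partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborti, Kim, Kim, Kim and Liu proved that a regular graph with linearly many well-mixing vertices has an almost spanning induced expander. We give a short proof from first principles, in which the expander is the largest part of one extremal vertex partition. The proof yields better constants, and the number of deleted vertices can be made asymptotically optimal.

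We also give a short proof of their second theorem, that almost all vertices of such a graph are well-mixing, and we remove its smallness assumption on the error.
\end{abstract}

\section{Introduction}
If the random walk on a graph mixes rapidly from every starting vertex, then the graph is an expander; see the survey~\cite{HLW06}. Both properties are fragile, since one small component destroys them. For many purposes, such as finding long cycles or large minors, it is enough that a large subgraph expands~\cite{K19}. Answering a question of Pak~\cite{P02}, Chakraborti, Kim, Kim, Kim and Liu~\cite{CKKKL} showed that such a subgraph exists as soon as the walk mixes from a positive fraction of the vertices. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Well-mixing vertices and expansion}
Throughout, $D$ and $\tau$ are positive integers, and $\G$ is a $D$-regular graph on $[n]$, not necessarily connected. Write $Q_v^t$ for the law at time $t$ of the simple random walk started at $v$, and $U$ for the uniform distribution on $[n]$. Distances between distributions are measured in total variation, $\|\mu-\nu\|=\max_{B\subseteq[n]}|\mu(B)-\nu(B)|$. Call a vertex $v$ \emph{$(\tau,\de)$-mixing} if $\|Q_v^\tau-U\|<\de$. For disjoint sets $X$ and $Y$, let $e(X,Y)$ count the edges between them.

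The main theorem of~\cite{CKKKL} reads as follows.

\begin{theorem}[\cite{CKKKL}]\label{thm:old}
Let $0<\e<\frac25$ and $0<\de\le\frac1{30}$. If at least $\e n$ vertices of $\G$ are $(\tau,\de)$-mixing, then there is a set $S\subseteq[n]$ with $n-|S|\le5\de n$ such that
\[
e(X,S\setminus X)\ge\frac{\e D}{16\tau}|X|\qquad\text{for all $X\subseteq S$ with $|X|\le|S|/2$.}
\]
\end{theorem}

We prove it in a stronger form.

\begin{theorem}\label{thm:main}
Let $\e,\de>0$ and $0<\gamma<1$. If at least $\e n$ vertices of $\G$ are $(\tau,\de)$-mixing, then there is a set $S\subseteq[n]$ with $n-|S|\le\frac{\de n}{1-\gamma}$ such that
\[
e(X,S\setminus X)\ge\frac{\gamma\e D}{2\tau n}\,|X|\,|S\setminus X|\qquad\text{for all $X\subseteq S$.}
\]
\end{theorem}

To recover Theorem~\ref{thm:old}, take $\gamma=\frac12$, so that $n-|S|\le2\de n$. If $\de\le\frac14$ and $|X|\le|S|/2$, then $|S\setminus X|\ge|S|/2\ge n/4$, and the bound above is at least $\frac{\e D}{16\tau}|X|$. Thus Theorem~\ref{thm:old} holds for all $\e>0$ and $0<\de\le\frac14$, with $2\de n$ in place of $5\de n$.

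As $\gamma\to0$, the bound on the number of deleted vertices tends to $\de n$. An example from~\cite{CKKKL} shows that this is optimal for $\de\le\frac12$. Take two disjoint connected non-bipartite $D$-regular graphs, the smaller on just under $\de n$ vertices. For large $\tau$, every vertex of the larger one is $(\tau,\de)$-mixing, but $S$ cannot meet both.

\medskip\noindent\textbf{The two proofs.}
The proof in~\cite{CKKKL}, which is the only earlier one we know, first passes to the largest component. It then shows that sets which are not too small expand. This step uses the inequality that an $n$-vertex graph of average degree $d$ has at least $nd^k$ walks of length $k$, and it has two cases, according to which side of the cut holds more well-mixing vertices. Finally, a maximal non-expanding set is removed, and a second case analysis shows that the remainder expands.

We work with partitions into any number of parts instead of cuts, and choose one that minimises
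\[
\#\{\text{edges between parts}\}-\lambda\cdot\#\{\text{pairs of vertices in different parts}\}.
\]
Every part expands, since otherwise we could split it. One part is almost spanning, since otherwise walks from the well-mixing vertices would change parts more often than the few edges between parts allow. The argument has no reduction to connected graphs, no inequality on the number of walks, no separate treatment of small sets, and no case analysis.

\medskip\noindent\textbf{Related work.}
The ingredients are known in other settings. Up to normalisation, the objective above is the constant Potts model of Traag, Van Dooren and Nesterov~\cite{TVN11}, which builds on work of Reichardt and Bornholdt~\cite{RB06} on community detection. That the parts of an optimal partition have no sparse cut is observed in~\cite{TVN11}; see also~\cite{TWE19}. Veldt, Gleich and Wirth~\cite{VGW17} relate the objective to sparsest cuts by comparing with the one-part partition, as we do. Bounding the probability that a walk crosses a sparse cut one step at a time is standard; see e.g.~\cite{ST13}.

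The principle that a graph with no large expander has a sparse partition into small parts is also familiar. Louf, McDiarmid and Skerman~\cite{LMS23} use it to study modularity. Closest to our strategy, Peng and Shen~\cite{PS26} combine it with random walks to analyse a tester for large induced expanders in bounded-degree graphs. What we add is the observation that the Potts objective and the random walk bound the same quantity from opposite sides, both linearly in the number of vertices outside the largest part. Theorem~\ref{thm:main} then follows from one chain of inequalities.

\subsection{Separators and long cycles}
A \emph{separator} of $\G$ is a vertex set whose deletion leaves no component on more than $2n/3$ vertices. The applications to separators and cycles in~\cite{CKKKL} also follow from our random walk bound.

\begin{cor}\label{cor:app}
Let $\e>0$, and suppose that at least $\e n$ vertices of $\G$ are $(\tau,\frac1{30})$-mixing. Then every separator of $\G$ has at least $\frac{3\e n}{20\tau}$ vertices, and a cycle of length greater than $\frac{\e n}{15\tau}$ can be found in deterministic polynomial time.
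\end{cor}

The corresponding bounds in~\cite{CKKKL} are $\frac{\e n}{48\tau}$ and $\frac{\e n}{40\tau}$.

\subsection{From many well-mixing vertices to almost all}
The second theorem of~\cite{CKKKL} says that rapid mixing spreads to nearly every starting vertex.

\begin{theorem}[\cite{CKKKL}]\label{thm:old2}
Let $0<\e<\frac14$, let $M$ be a positive integer, and let $\de>0$ be sufficiently small in terms of $\e$ and $M$. If at least $\e n$ vertices of $\G$ are $(\tau,\de)$-mixing, then all but at most $(\de/\e)^{1/4^M}n$ vertices are $\big((M+1)\tau,\,2e^{-\e M/2}+6\de\big)$-mixing.
\end{theorem}

The original proof builds $M+1$ layers of bad vertices and follows the walk until it meets a well-mixing vertex. We replace this by one linear recursion, an averaged form of Doeblin's classical contraction argument. Write $x_+=\max\{x,0\}$.

\begin{theorem}\label{thm:main2}
Let $\e,\de>0$. If at least $\e n$ vertices of $\G$ are $(\tau,\de)$-mixing, then for every positive integer $k$,
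\[
\sum_{v\in[n]}\Big(\|Q_v^{k\tau}-U\|-(1-\e)^k\Big)_+\le2\de n.
\]
\end{theorem}

This implies Theorem~\ref{thm:old2} for every $\de>0$.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:app}. Section~\ref{sec:all}, which is independent of it, contains the proofs of Theorems~\ref{thm:main2} and~\ref{thm:old2}.

\section{Preliminaries}\label{sec:prelim}
For a partition $\cP$ of $[n]$, let $p(\cP)$ be the number of unordered pairs of vertices that lie in different parts, and let $e(\cP)$ be the number of these pairs that are edges of $\G$.

Since $\G$ is regular, the transition matrix of the walk is symmetric, and hence doubly stochastic. A walk with a uniformly random start is therefore uniformly distributed at all times, and each of its steps traverses an edge that is uniformly distributed among the $Dn/2$ edges of $\G$.

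The following theorem of Krivelevich is the only external result we use, and it is needed only for the cycle in Corollary~\ref{cor:app}. Its algorithmic form comes from its depth-first search proof, as noted in~\cite{CKKKL}. Here $N(W)$ is the set of vertices outside $W$ with a neighbour in $W$.

\begin{theorem}[\cite{K19}]\label{thm:K}
Let $k\ge1$ and $\ell\ge2$ be integers. If a graph has more than $k$ vertices, and $|N(W)|\ge\ell$ whenever $k/2\le|W|\le k$, then it has a cycle of length greater than $\ell$. Such a cycle can be found in deterministic polynomial time.
\end{theorem}

\section{Extremal partitions, expanders and long cycles}\label{sec:main}
The random walk enters only through the following lemma, which we prove after deducing the theorem from it.

\begin{lemma}\label{lem:cross}
Let $\e,\de>0$, and suppose that at least $\e n$ vertices of $\G$ are $(\tau,\de)$-mixing. If every part of a partition $\cP$ of $[n]$ has at most $n-m$ vertices, then
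\[
e(\cP)\ge\frac{\e D}{2\tau}(m-\de n).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\lambda=\frac{\gamma\e D}{2\tau n}$, and choose a partition $\cP$ of $[n]$ that minimises $e(\cP)-\lambda p(\cP)$. Let $S$ be a largest part, and let $m=n-|S|$.

Splitting $S$ into $X$ and $S\setminus X$ changes the objective by $e(X,S\setminus X)-\lambda|X||S\setminus X|$. By minimality this is non-negative, which is the required expansion.

The one-part partition has objective $0$, so $e(\cP)\le\lambda p(\cP)$. Every pair counted by $p(\cP)$ has a vertex outside $S$, so $p(\cP)\le mn$. With Lemma~\ref{lem:cross}, this gives
\[
\frac{\e D}{2\tau}(m-\de n)\le e(\cP)\le\lambda mn=\frac{\e D}{2\tau}\,\gamma m.
\]
Hence $(1-\gamma)m\le\de n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
We may assume that $m\ge\de n$. Run the walk for $\tau$ steps from a uniformly random vertex, and let $q$ be the probability that it starts and ends in different parts.

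With probability at least $\e$, the start is $(\tau,\de)$-mixing. Given any such start, the walk ends outside its part with probability at least $m/n-\de$, as at least $m$ vertices lie outside that part. On the other hand, to change parts the walk must use an edge between parts, and each of its $\tau$ steps uses a uniformly distributed edge. By the union bound,
\[
\e\Big(\frac mn-\de\Big)\le q\le\tau\cdot\frac{e(\cP)}{Dn/2}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and so of Theorem~\ref{thm:old}. For the applications the lemma is enough, so the extremal partition never has to be computed.

\begin{proof}[Proof of Corollary~\ref{cor:app}]
If $D=1$, then each $Q_v^\tau$ is a point mass, at distance at least $\frac12$ from $U$. So $D\ge2$ and $n\ge3$.

Given a separator $Z$, partition $[n]$ into the components of $\G-Z$ and the single vertices of $Z$. Every edge between parts meets $Z$. Lemma~\ref{lem:cross} with $m=n/3$ gives $D|Z|\ge\frac{\e D}{2\tau}\cdot\frac{3n}{10}$, as claimed.

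Now let $k=\lfloor n/2\rfloor\ge n/3$ and $\ell=\lceil\frac{\e n}{15\tau}\rceil$. If $k/2\le|W|\le k$, then Lemma~\ref{lem:cross} applies to $\{W,[n]\setminus W\}$ with $m=n/6$. It gives $D|N(W)|\ge\frac{\e D}{2\tau}\cdot\frac{2n}{15}$, so $|N(W)|\ge\ell$. For $\ell\ge2$, Theorem~\ref{thm:K} provides the cycle. For $\ell=1$ any cycle will do, and depth-first search finds one because $D\ge2$.
\end{proof}

\section{Almost all vertices are well-mixing}\label{sec:all}
The columns of the $\tau$-step transition matrix that correspond to well-mixing vertices are close to the constant $1/n$. Subtracting this constant does not change the action of the matrix on row vectors with sum zero, but it reduces every row sum to at most $1-\e$. We only have to pay for the negative entries this creates, and their total mass is small.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $A$ be the set of $(\tau,\de)$-mixing vertices, and let $\alpha=|A|/n\ge\e$. Define the matrices
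\[
P(u,w)=Q_u^\tau(w),\qquad R(u,w)=P(u,w)-\frac{\mathbf 1_A(w)}n,\qquad E_k(u,w)=P^k(u,w)-\frac1n\quad(k\ge0).
\]
Both $P$ and $E_k$ are symmetric. Put $d_k(v)=\|Q_v^{k\tau}-U\|=\frac12\sum_u|E_k(v,u)|$.

Let $r(u)=\sum_{w\in A}\big(\frac1n-P(u,w)\big)_+$ be the total negative mass in row $u$ of $R$. This row sums to $1-\alpha$, so
\begin{equation}\label{eq:row}
\sum_w|R(u,w)|=1-\alpha+2r(u).
\end{equation}
By the symmetry of $P$ and the identity $\|\mu-U\|=\sum_u(\frac1n-\mu(u))_+$, we also have
\begin{equation}\label{eq:neg}
\sum_ur(u)=\sum_{w\in A}\|Q_w^\tau-U\|\le\alpha\de n.
\end{equation}

As $P$ is doubly stochastic, $E_{k+1}=E_kP$. The rows of $E_k$ sum to zero and each column of $P-R$ is constant, so $E_kP=E_kR$. The triangle inequality and~\eqref{eq:row} now give
\begin{equation}\label{eq:step}
d_{k+1}(v)\le\frac12\sum_u|E_k(v,u)|\sum_w|R(u,w)|=(1-\alpha)d_k(v)+\sum_u|E_k(v,u)|\,r(u).
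\end{equation}

Let $s_k=\sum_v\big(d_k(v)-(1-\alpha)^k\big)_+$, with $0^0=1$, so that $s_0=0$. Subtract $(1-\alpha)^{k+1}$ from both sides of~\eqref{eq:step}, take positive parts, and sum over $v$. Since $\sum_v|E_k(v,u)|=2d_k(u)\le2$, we obtain from~\eqref{eq:neg} that
\[
s_{k+1}\le(1-\alpha)s_k+2\alpha\de n.
\]
By induction, $s_k\le2\de n$ for all $k$. As $\alpha\ge\e$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:old2}]
Let $\de>0$ be arbitrary, and let $\beta n$ be the number of vertices $v$ with $\|Q_v^{(M+1)\tau}-U\|\ge2e^{-\e M/2}+6\de$. Apply Theorem~\ref{thm:main2} with $k=M+1$. Since $(1-\e)^{M+1}\le e^{-\e M/2}$, we get
\[
\beta\big(e^{-\e M/2}+6\de\big)\le2\de.
\]
Thus $\beta\le\frac13$, and also $\beta\le2e^{M/8}\de\le3^M\de$. Therefore $\beta^{4^M}\le\beta^M\cdot\beta\le\de\le\de/\e$, as required.
\end{proof}

\end{document}
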